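\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathsf{M}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\E}{\mathrm{E}}

\title{Schubert matroids, hyperplane splits, and the Delannoy recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferroni proved that Speyer's $g$-polynomial of a Schubert matroid enumerates admissible Delannoy paths by their diagonal steps. We give a short inductive proof. One hyperplane cuts the base polytope into a parallel extension and a series extension of smaller Schubert matroids, and the two halves meet along a direct sum. These three cells account for the east, north and diagonal steps. The proof uses only the defining properties of the $g$-polynomial and the edge directions of a base polytope.
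\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The base polytope $\mathscr{P}(\M)$ of a matroid $\M$ is the convex hull of the indicator vectors of its bases. Speyer's $f$-vector conjecture \cite{Spe08} bounds the number of interior cells of each dimension in a subdivision of a hypersimplex into base polytopes. To study it he introduced the $g$-polynomial \cite{Spe09}, which Fink and Speyer \cite{FS12} extended to all matroids. We work with the characterization used in \cite[Definition~1.2]{Fer23}.

\begin{definition}\label{def:g}
The \emph{$g$-polynomial} is the matroid invariant $g_{\M}(t)\in\mathbb{Z}[t]$, also written $g(\M)$, with the following properties.
\begin{enumerate}[(i)]
\item It vanishes on matroids with a loop or a coloop.
\item It equals $t$ on every matroid obtained from $\U_{1,2}$ by series and parallel extensions.
\item It is multiplicative under direct sums.
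\item It is covaluative: if $\mathscr{P}(\M)$ is subdivided into base polytopes, then $g(\M)=\sum g(\K)$, summed over the cells $\mathscr{P}(\K)$ not contained in the relative boundary of $\mathscr{P}(\M)$.
\end{enumerate}
\end{definition}

By Derksen and Fink \cite{DF10}, a covaluative invariant is determined by its values on Schubert matroids. Ferroni \cite{Fer23} computed these values for $g$, and his formula is an input to the work of Fink, Shaw and Speyer \cite{FSS24}, Panzer \cite{Pan25}, and Gao and Xie \cite{GX26}.

\subsection{Main results}

The purpose of this note is to give a simpler proof of that formula. Admissible paths are recalled in Definition~\ref{def:adm}, and ground sets are nonempty throughout.

\begin{theorem}[{\cite[Theorem~3.4]{Fer23}}]\label{thm:main}
If $\M$ is a Schubert matroid without loops or coloops, then
\[
g_{\M}(t)=\sum_{P} t^{\,1+\#\{\text{\rm diagonal steps of }P\}},
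\]
where $P$ ranges over the admissible Delannoy paths of $\M$.
\end{theorem}

Ferroni's proof starts from the subdivision of $\mathscr{P}(\M)$ into base polytopes of \emph{snakes}, due to Chatelain and Ram\'irez Alfons\'in \cite{CRA11} and Bidkhori \cite{Bid10}. It uses that snakes are series-parallel, describes the interior faces of all dimensions as intersections of snakes, and puts these faces in bijection with admissible paths. Ferroni, Morales and Panova \cite{FMP26} carry the bijection over to lattice path matroids, relying on the same argument.

We need none of these steps. We make a single cut, along one of the hyperplanes of that subdivision, and read off the recurrence
\begin{equation}\label{eq:intro}
g(\M)=g(\M\setminus n)+g(\M/n)+t\,g\bigl((\M/n)\setminus(n-1)\bigr),
\end{equation}
valid when the last two elements $n-1,n$ are neither parallel nor in series. This is also the recurrence obtained by removing the last step of a Delannoy path.

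The identity \eqref{eq:intro} is not new. Panzer \cite[Section~3.2]{Pan25} records it in lattice path form as part of his improvement of Ferroni's algorithm. Wang \cite[Lemma~2.4]{Wan26} checks the uniform case from Speyer's closed formula, and Gao and Xie \cite[Section~3]{GX26} deduce the cases they need from Theorem~\ref{thm:main}. Our contribution is to prove the recurrence first, directly from Definition~\ref{def:g}, and to obtain the theorem from it.

For completeness we also derive the second form of Ferroni's formula. Let $i(B)$ and $e(B)$ be the internal and external activities of a basis $B$, for the order defining the Schubert matroid. Let $\alpha(B)$ count the $j\in B$ for which $(B\smallsetminus\{j\})\cup\{j+1\}$ is a basis with the same two activities as $B$.

\begin{theorem}[{\cite[Theorem~4.3]{Fer23}}]\label{thm:act}
If $\M$ is a Schubert matroid without loops or coloops, then
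\[
g_{\M}(t)=t\sum_{B\,:\ e(B)=1,\ i(B)=0}(1+t)^{\alpha(B)}.
\]
In particular, $g_{\M}(t)/t$ is a polynomial in $1+t$ with non-negative coefficients.
\end{theorem}

\subsection{Outline}

Section~\ref{sec:two} fixes notation and records what one hyperplane split does to $g$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:three}, and Theorem~\ref{thm:act} in Section~\ref{sec:four}.

\section{Preliminaries}\label{sec:two}

Our reference for matroid terminology is \cite{Oxl11}. We write a subset of $[k]$ as a word of length $k$, with the letter $\N$ at its elements and $\E$ elsewhere. We read the word as a lattice path from $(0,0)$ with north and east steps. A matroid on $[k]$ is identified with the set of words of its bases. Thus $\U_{1,2}=\{\N\E,\E\N\}$, and the direct sum of two matroids is the concatenation of their sets of words.

\subsection{Schubert matroids}

Fix $U=\{u_1<\dots<u_r\}\subseteq[n]$. The bases of the \emph{Schubert matroid} $\M$ with upper path $U$ are the sets $\{v_1<\dots<v_r\}\subseteq [n]$ with $v_j\ge u_j$ for all $j$, that is, the paths lying weakly below $U$. Put $m=n-r$ and $\lambda_0=0$, and let $\lambda_j=u_j-j$ be the abscissa of the $j$-th north step of $U$. We assume that $\M$ has no loops or coloops. Then $1\in U$ and $n\notin U$, so
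\[
0=\lambda_1\le\dots\le\lambda_r<m.
\]

For integers $a\le m$ and $b\le r$, let $\M(a,b)$ be the set of paths from $(0,0)$ to $(a,b)$ whose $j$-th north step has abscissa at least $\lambda_j$ for all $j$. This set is nonempty exactly when $b\ge0$ and $a\ge\lambda_b$. In that case it is the Schubert matroid on $[a+b]$ with upper path $\{u_1,\dots,u_b\}$, and if $(a,b)\neq(0,0)$, sorting by the last letter gives
\begin{equation}\label{eq:last}
\M(a,b)=\M(a-1,b)\,\E\ \sqcup\ \M(a,b-1)\,\N.
\end{equation}

Call $(a,b)$ \emph{inner} if $1\le b\le r$ and $\lambda_b<a\le m$. The points $(1,1)$ and $(m,r)$ are inner, with $\M(1,1)=\U_{1,2}$ and $\M(m,r)=\M$. For any inner point, $\M(a,b)$ contains $\E^a\N^b$ and $\E^{a-1}\N^b\E$, so its last element is neither a loop nor a coloop.

\subsection{Series and parallel extensions}

Let $\K$ be a matroid whose last element is neither a loop nor a coloop. Write $p\K$ and $s\K$ for its parallel and series extensions at that element, with the new element placed last. The new element is again neither a loop nor a coloop. On bases, these operations are the substitutions
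\begin{equation}\label{eq:ps}
\begin{aligned}
p&:\quad w\N\mapsto\{w\N\E,\,w\E\N\}, &\qquad w\E&\mapsto\{w\E\E\},\\
s&:\quad w\E\mapsto\{w\N\E,\,w\E\N\}, &\qquad w\N&\mapsto\{w\N\N\},
\end{aligned}
\end{equation}
which make sense on any set of nonempty words. A \emph{tail} is a finite composition $T$ of $p$'s and $s$'s, possibly the identity. A tail acts word by word and rewrites only the last letter. Hence it preserves unions, and
\begin{equation}\label{eq:tail}
T(AC)=A\,T(C)
\end{equation}
for any sets $A$ and $C$ of words, the words in $C$ being nonempty. By Definition~\ref{def:g}(ii), $g(T\U_{1,2})=t$ for every tail $T$.

\subsection{Hyperplane splits}

We quote one classical fact: every edge of a base polytope is parallel to a difference of two standard basis vectors \cite[Theorem~4.1]{GGMS87}. The following consequence is standard; compare \cite{CRA11}.

\begin{lemma}\label{lem:split}
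Let $\K$ be a matroid, $S$ a subset of its ground set, and $c$ an integer. Suppose that $|B\cap S|-c$ is positive for some basis $B$ and negative for another. Suppose also that the bases for which it is $\ge0$, $\le0$ and $=0$ form matroids $\K_+$, $\K_-$ and $\K_0$. Then
\[
g(\K)=g(\K_+)+g(\K_-)+g(\K_0).
\]
\end{lemma}

\begin{proof}
The function $\sum_{j\in S}x_j$ is an integer at each vertex of $\mathscr{P}(\K)$ and changes by at most $1$ along an edge. So no edge has its endpoints strictly on opposite sides of the hyperplane $\sum_{j\in S}x_j=c$, and cutting along this hyperplane creates no new vertices. The two halves are therefore $\mathscr{P}(\K_+)$ and $\mathscr{P}(\K_-)$, and they meet in $\mathscr{P}(\K_0)$. There are vertices strictly on both sides, so these three polytopes are the interior cells of a subdivision. Apply Definition~\ref{def:g}(iv).
\end{proof}

\section{Delannoy paths and the three-term recurrence}\label{sec:three}

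\subsection{Admissible paths}

A \emph{Delannoy path} has east steps $(1,0)$, north steps $(0,1)$ and diagonal steps $(1,1)$.

\begin{definition}[{\cite[Definition~3.1]{Fer23}}]\label{def:adm}
A Delannoy path from $(1,1)$ to $(m,r)$ is \emph{admissible} for $\M$ if it stays weakly below $U$, shares no north step with $U$, and takes a diagonal step only from points where a north step would be allowed.
\end{definition}

Equivalently, \emph{a north or diagonal step may leave $(x,y)$ exactly when $(x,y+1)$ is inner}. Paths obeying this rule visit only inner points. For an inner point $(a,b)$, let $d(a,b)$ be the sum of $t^{\#\text{diagonal steps}}$ over the paths from $(1,1)$ to $(a,b)$ that obey the rule. Then $d(1,1)=1$, and Theorem~\ref{thm:main} says that $g(\M)=t\,d(m,r)$.

Let $(a,b)\ne(1,1)$ be inner. The point $(a,b-1)$ is inner exactly when $b\ge2$, and if $b=1$ then $(a-1,b)$ is inner. So at least one of these two neighbours is inner, and if both are, so is $(a-1,b-1)$. The last step of a path to $(a,b)$ can be east when $(a-1,b)$ is inner, north when $(a,b-1)$ is inner, and diagonal when both are. Hence
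\begin{equation}\label{eq:rec}
d(a,b)=\begin{cases}
d(a-1,b)&\text{if only $(a-1,b)$ is inner,}\\
d(a,b-1)&\text{if only $(a,b-1)$ is inner,}\\
d(a-1,b)+d(a,b-1)+t\,d(a-1,b-1)&\text{if both are inner.}
\end{cases}
\end{equation}

\subsection{Splitting at the last two steps}

The halves of our split will be extensions of smaller Schubert matroids, so we run the induction with an arbitrary tail attached. Theorem~\ref{thm:main} is the case of the next statement in which $(a,b)=(m,r)$ and $T$ is the identity.

\begin{theorem}\label{thm:body}
For every inner point $(a,b)$ and every tail $T$, we have $g\bigl(T\M(a,b)\bigr)=t\,d(a,b)$.
\end{theorem}

\begin{proof}
We use induction on $a+b$, for all tails at once. At $(1,1)$ the claim is $g(T\U_{1,2})=t$.

Let $(a,b)\neq(1,1)$. Sorting by the last two letters with \eqref{eq:last} gives $\M(a,b)=X\sqcup Y\sqcup Z$, where
\[
X=\M(a-2,b)\,\E\E,\qquad Y=\M(a-1,b-1)\,\{\N\E,\E\N\},\qquad Z=\M(a,b-2)\,\N\N.
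\]
By \eqref{eq:last} and \eqref{eq:ps},
\[
X\cup Y=p\M(a-1,b),\qquad Y\cup Z=s\M(a,b-1).
\]
Moreover, $X$ is nonempty exactly when $(a-1,b)$ is inner, and $Z$ is nonempty exactly when $(a,b-1)$ is inner.

If $Z$ is empty, then $T\M(a,b)=(Tp)\M(a-1,b)$. If $X$ is empty, then $T\M(a,b)=(Ts)\M(a,b-1)$. Since $Tp$ and $Ts$ are tails, the claim follows from the induction hypothesis and the first two cases of \eqref{eq:rec}.

Suppose that $X$ and $Z$ are both nonempty. By \eqref{eq:tail}, the words in $TX$, $TY$ and $TZ$ have respectively $b$, $b-1$ and $b-2$ letters $\N$ in their first $a+b-2$ positions. So Lemma~\ref{lem:split} applies to $T\M(a,b)$ with $S=[a+b-2]$ and $c=b-1$, the three matroids being
\[
\K_+=(Tp)\M(a-1,b),\qquad \K_-=(Ts)\M(a,b-1),\qquad \K_0=TY=\M(a-1,b-1)\oplus T\U_{1,2}.
\]
The induction hypothesis, multiplicativity and $g(T\U_{1,2})=t$ now give
\[
g\bigl(T\M(a,b)\bigr)=t\,d(a-1,b)+t\,d(a,b-1)+t\,d(a-1,b-1)\cdot t,
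\]
which equals $t\,d(a,b)$ by the last case of \eqref{eq:rec}.
\end{proof}

\begin{example}
For $\U_{2,4}$ the split cuts an octahedron into two pyramids along the square $\mathscr{P}(\U_{1,2}\oplus\U_{1,2})$. This gives $g=t+t+t^2$, one term for each Delannoy path from $(1,1)$ to $(2,2)$. For the Catalan matroid with $U=\{1,3,5,7\}\subseteq[8]$, the values of $d$ at the inner points are
\[
\begin{array}{c|cccc}
b=4& & & &5+5t+t^2\\
b=3& & &2+t&5+5t+t^2\\
b=2& &1&2+t&3+2t\\
b=1&1&1&1&1\\ \hline
 &a=1&a=2&a=3&a=4
\end{array}
\]
so $g=5t+5t^2+t^3$, as in the table of \cite{Fer23}.
\end{example}

\begin{remark}
The $g$-polynomial is known to be invariant under series and parallel extensions, by the $K$-theoretic arguments of \cite{Spe09} and \cite[Section~9]{FS12}. A reader who grants this may drop $T$ from the proof, which then reduces to the split giving \eqref{eq:intro}. Carrying the tail is what lets us avoid that result.
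\end{remark}

\section{From Delannoy paths to basis activities}\label{sec:four}

The passage to Theorem~\ref{thm:act} follows \cite[Section~4]{Fer23}. It rests on a description of activities due to Bonin, de Mier and Noy \cite{BdMN03}, whose short proof we include. Recall that an element of a basis $B$ (respectively, outside $B$) is internally (respectively, externally) active if no exchange with a smaller element turns $B$ into another basis.

\begin{lemma}\label{lem:act}
For a basis $B$ of $\M$, the number of letters $\E$ before the first $\N$ is $e(B)$, and the number of north steps shared with $U$ is $i(B)$.
\end{lemma}

\begin{proof}
Exchanging an $\E$ with an earlier $\N$ lowers the path, so it always yields a basis. Thus an $\E$ is active exactly when no $\N$ precedes it.

Let the $j$-th north step have abscissa $x$. Exchanging it with an earlier $\E$ gives a path whose $j$-th north step has abscissa less than $x$. If $x=\lambda_j$, this is not a basis. If $x>\lambda_j$, use the nearest earlier $\E$. This only moves a run of north steps, ending with the $j$-th, to abscissa $x-1\ge\lambda_j$, so it yields a basis. Thus the step is active exactly when $x=\lambda_j$.
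\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:act}]
By Lemma~\ref{lem:act}, the bases with $e(B)=1$ and $i(B)=0$ are the words $B=\E\N w$, where $w$ is an admissible path without diagonal steps. The exchanges in the definition of $\alpha(B)$ turn a factor $\N\E$ of $B$ into $\E\N$. Such a move always gives a basis of internal activity $0$, and it changes the external activity only when it moves the first $\N$. So $\alpha(B)$ is the number of factors $\N\E$ in $w$.

North and diagonal steps are allowed from the same points. Hence each admissible path arises exactly once by choosing such a $w$ and replacing some of its factors $\N\E$, which are pairwise disjoint, by diagonal steps. The paths arising from $w$ contribute $t(1+t)^{\alpha(B)}$ to the sum in Theorem~\ref{thm:main}.
\end{proof}

\end{document}
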